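\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},nosep,leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the Ore-degree theorem\\ for matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $r\ge3$, let $s$ be sufficiently large, and let
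$n\ge rs+\lfloor(r-1)^{r-1}/r^{r-2}\rfloor$. Wei and Xu proved that an
$r$-uniform hypergraph on $n$ vertices has $s$ disjoint edges if the degrees
on every nonedge add up to more than
$r[\binom{n-1}{r-1}-\binom{n-s}{r-1}]$. This also follows from a theorem of
Guo, Kan, Lu and Yuan. Both proofs rest on substantial earlier results. We
give a short, elementary and self-contained proof. The main simplification
is to weight each vertex by the probability that it raises the matching
number of a random induced subhypergraph. These weights form an approximate
fractional vertex cover, which removes the need for the regularity lemma,
the nibble and linear programming duality. We combine this with a stability
form of Feige's inequality, which is also proved in full.
\end{abstract}

\section{Introduction}\label{sec-intro}

Throughout the paper, $r\ge3$ is a fixed integer. An \emph{$r$-graph} $\cH$
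on a vertex set $V$ is a collection of $r$-subsets of $V$, its
\emph{edges}. The other $r$-subsets are its \emph{nonedges}. For
$W\subseteq V$, the edges inside $W$ form the $r$-graph $\cH[W]$. We
abbreviate $P\cup\{v\}$ to $P\cup v$, and likewise for differences. The
\emph{link} of a vertex $v$ is
$\cN(v)=\{P\in\binom{V}{r-1}\mid P\cup v\in\cH\}$, and its \emph{degree} is
$d(v)=|\cN(v)|$. A \emph{matching} $M$ is a set of disjoint edges, $V(M)$ is
their union, and $M$ is \emph{perfect} if $V(M)=V$. The largest size of a
matching is $\nu(\cH)$. For a function $w$ on the vertices, we put
$w(S)=\sum_{v\in S}w(v)$. The \emph{Ore-degree} $\sigma_r(\cH)$ is the least
value of $\sum_{v\in S}d(v)$ over the nonedges $S$, and is infinite if there
is no nonedge. Finally, let
\[
D_{s-1}(n)=\binom{n-1}{r-1}-\binom{n-s}{r-1}
\qquad\text{and}\qquad
c_r=\left\lfloor\frac{(r-1)^{r-1}}{r^{r-2}}\right\rfloor .
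\]

The Erd\H{o}s matching conjecture~\cite{Erdos1965} concerns the number of
edges needed to force $s$ disjoint ones. One of its two extremal examples
consists of the $r$-sets that meet a given set of $s-1$ vertices, and this
example has minimum degree $D_{s-1}(n)$. Bollob\'as, Daykin and
Erd\H{o}s~\cite{BDE1976} showed that any larger minimum degree forces $s$
disjoint edges when $n$ is large compared with $s$. Han, Lu, Wang and
Yuan~\cite{HLWY2026} recently proved the same for $n=rs$ and large $s$.
Balogh, Palmer and Raeisi replaced the minimum degree by the Ore-degree.
They posed the following conjecture and proved its conclusion for
$n\ge3r^2(s-1)$.

\begin{conjecture}[\cite{BPR2026}]\label{conj-bpr}
Every $r$-graph $\cH$ on $n>2rs$ vertices with $\sigma_r(\cH)>rD_{s-1}(n)$
satisfies $\nu(\cH)\ge s$.
\end{conjecture}

For large $s$, Wei and Xu found the exact range of $n$. The purpose of this
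paper is to give a simpler proof of their theorem.

\begin{theorem}[\cite{WX2026}]\label{thm-main}
For each $r\ge3$ there is an integer $s_0(r)$ with the following property.
If $s\ge s_0(r)$ and $n\ge rs+c_r$, then every $r$-graph $\cH$ on $n$
vertices with $\sigma_r(\cH)>rD_{s-1}(n)$ satisfies $\nu(\cH)\ge s$.
\end{theorem}

We know of two earlier proofs. The one in~\cite{WX2026} quotes two results
on nonextremal hypergraphs from~\cite{HLWY2026}, a theorem of Morris on
rounding fractional matchings, and matching theorems
from~\cite{BPR2026,LYY2021}. Guo, Kan, Lu and Yuan~\cite{GKLY2026} proved a
result that contains Theorem~\ref{thm-main} by a more direct route. They
quote an approximate cover lemma of Cao, Liu and Zhang~\cite{CLZ2026}, which
comes from the weak hypergraph regularity lemma, and the equality case of
Feige's inequality from the same paper. They also use linear programming
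duality, weak compactness of probability measures, the absorbing lemma of Lo
and Markstr\"om~\cite{LM2015}, and a theorem of H\`an, Person and
Schacht~\cite{HPS2009}.

Our outline is closest to that of~\cite{GKLY2026}: absorption, an
approximate cover, a tail inequality, and an extremal case. However, none of
the results just listed is assumed, and the following changes make it
possible to prove every step in a few pages.
\begin{enumerate}
\item The approximate cover is written down explicitly and is checked by one
application of the Cauchy--Schwarz inequality (Lemma~\ref{lem-cover}).
\item Its error term is polynomial in the accuracy, so a logarithmic loss is
harmless. The absorbers can then be chosen greedily, with no concentration
inequality and no hierarchy of constants (Lemma~\ref{lem-amplify}).
\item The equality case of Feige's inequality and the passage to a limiting
measure are replaced by one linear inequality (Lemma~\ref{lem-tail}).
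\end{enumerate}

Section~\ref{sec-prelim} proves the cover lemma and the tail inequality.
Section~\ref{sec-main} deduces Theorem~\ref{thm-main}. In
Section~\ref{sec-remarks} we note that the same argument gives the minimum
degree theorem.

\section{Preliminaries}\label{sec-prelim}

The first lemma is a quantitative version of~\cite[Lemma~3.2]{CLZ2026}. The
weights in its proof are analogues of the Shapley values of the vertices.
The idea has a precedent in game theory: Wooders and Zame~\cite{WZ1987}
showed that the Shapley value of a large game lies in an approximate core.

\begin{lemma}\label{lem-cover}
Let $0<\delta<1/(r+2)$, and let $\cG$ be an $r$-graph on a set $W$. Then
there is a function $w:W\to[0,\infty)$ with
\[
w(W)\le\frac{\nu(\cG)}{1-(r+2)\delta}
\]
such that $w(F)\ge1$ for all but at most $r\delta^{-2r}|W|^{r-1}$ edges $F$.
\end{lemma}

\begin{proof}
Write $\nu(R)$ for $\nu(\cG[R])$, and let
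$g_v(R)=\nu(R\cup v)-\nu(R\setminus v)\in\{0,1\}$. Let $R$ contain each
vertex independently with probability $q$. The expectation of $\nu(R)$ is
affine in the inclusion probability of each single vertex $v$, with slope
$\E g_v$. Hence its derivative in $q$ is $\sum_v\E g_v$ (the
Margulis--Russo formula). Since $0\le\E\nu(R)\le\nu(\cG)$, the mean value
theorem gives $q\in[\delta,1-\delta]$ for which the numbers $u(v)=\E g_v$
satisfy $u(W)\le\nu(\cG)/(1-2\delta)$. Fix this $q$.

Call an $(r-1)$-set $P\subseteq W\setminus v$ \emph{bad for $v$} if
\[
\E(g_v\mid R\cap P=P')>u(v)+\delta\qquad\text{for some }P'\subseteq P.
\]
Take a maximal family of disjoint bad sets $P_1,\dots,P_m$ for $v$, and let
$I_j$ be the indicator of the corresponding event $R\cap P_j=P_j'$. These
events are independent and have probability at least $\delta^{r-1}$. Thus
$\Cov(g_v,I_j)\ge\delta^r$, and the Cauchy--Schwarz inequality gives
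\[
m\delta^r\le\Cov(g_v,I_1+\dots+I_m)\le\sqrt m .
\]
So $m\le\delta^{-2r}$. Every bad set for $v$ meets $P_1\cup\dots\cup P_m$,
so there are at most $r\delta^{-2r}|W|^{r-2}$ of them.

It follows that, with at most $r\delta^{-2r}|W|^{r-1}$ exceptions, an edge
$F=\{v_1,\dots,v_r\}$ has no vertex $v_i$ for which $F\setminus v_i$ is bad.
For such an edge we have $\nu(R\cup F)\ge\nu(R\setminus F)+1$. Add
$v_1,\dots,v_r$ to $R\setminus F$ one at a time and take expectations. Since
$R\setminus F$ is independent of $R\cap F$, and $g_{v_i}$ does not depend on
whether $v_i\in R$, we get
\[
1\le\sum_{i=1}^r\E\bigl(g_{v_i}\bigm| R\cap(F\setminus v_i)
=\{v_1,\dots,v_{i-1}\}\bigr)\le u(F)+r\delta .
\]
Hence $w=u/(1-r\delta)$ has both properties.
\end{proof}

Without its last term, the next inequality is the sharp form of Feige's
conjecture~\cite{Feige2006}, proved in~\cite{FHWYZZ2026,NW2026}. The
induction below is that of Milojevi\'c and Sudakov~\cite{MS2026}, who credit
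Ling~\cite{Ling2026} and a simplification of Ling's argument by Han. We add
only the observation that it yields an extra term which is linear in each
distribution, and so survives the reduction to two-valued variables.

\begin{lemma}\label{lem-tail}
There is $\kappa=\kappa(r)>0$ with the following property. Let
$X_1,\dots,X_{r-1}$ be independent nonnegative random variables, each taking
finitely many values and having mean at most $1$. Then
$T=X_1+\dots+X_{r-1}$ satisfies
\begin{equation}\label{eq-tail}
\Pp(T<r)\ge\left(1-\frac1r\right)^{r-1}+\kappa\,\Pp(1\le T<r).
\end{equation}
\end{lemma}

\begin{proof}
The laws with a given mean on a given finite set form a polytope, whose
vertices are laws with at most two values. Both sides of~\eqref{eq-tail} are
affine in the law of each $X_i$, so we may assume that each $X_i$ takes at
most two values. As $\E T\le r-1$, we have $\Pp(T<r)>0$. Let
\[
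\rho=\E(r-T\mid T<r)\qquad\text{and}\qquad b=\E T-\E(T\mid T<r).
\]
Then $b\ge0$ and $\rho=b+r-\E T\ge b+1$. With the convention $0^0=1$, we
prove
\begin{equation}\label{eq-induct}
\Pp(T<r)\ge(1-1/\rho)^b
\end{equation}
by induction on the number of nonconstant summands. If $b=0$, then $T<r$
always and~\eqref{eq-induct} holds. This includes the case of constant $T$,
so assume that $b>0$.

Conditionally on $T<r$, we have $\sum_i\Cov(T,X_i)=\Var(T)\ge0$. So some
nonconstant summand $X_i$ has nonnegative conditional covariance with $T$.
If $x$ is the smaller of its two values, this means that
\[
\E(T\mid T<r,\ X_i=x)\le\E(T\mid T<r).
\]
Let $T'$ be the sum obtained by replacing $X_i$ with $x$, and let $\rho',b'$
be its parameters. By independence, the left-hand side above is
$\E(T'\mid T'<r)$, so $\rho'\ge\rho$. Put $\mu=\E X_i-x\le1$ and
$\Delta=b-b'=\rho-\rho'+\mu\le1$. Since $T-T'$ is independent of $T'$ and
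has mean $\mu$,
\[
\rho\,\Pp(T<r)=\E\max\{r-T,0\}\ge\E\bigl((r-T)\mathbf 1_{\{T'<r\}}\bigr)
=(\rho'-\mu)\Pp(T'<r)=(\rho-\Delta)\Pp(T'<r).
\]
As $T'\le T$, this forces $\Delta\ge0$. Bernoulli's inequality and the
induction hypothesis now give
\[
\Pp(T<r)\ge(1-\Delta/\rho)(1-1/\rho')^{b'}\ge(1-1/\rho)^{\Delta+b'},
\]
which is~\eqref{eq-induct}.

Let $\varphi(y)=(y/(y+1))^y$. For $y>0$ we have
$\varphi'(y)/\varphi(y)=\log(1-\frac1{y+1})+\frac1{y+1}<0$. Thus $\varphi$
is decreasing, and the minimum $\kappa$ of $|\varphi'|$ on $[r-2,r-1]$ is
positive. Write $\pi=\Pp(1\le T<r)$. Then $\E(T\mid T<r)\ge\pi$, so
$b\le r-1-\pi$. By~\eqref{eq-induct} and $\rho\ge b+1$,
\[
\Pp(T<r)\ge\varphi(b)\ge\varphi(r-1-\pi)\ge\varphi(r-1)+\kappa\pi .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

In the three lemmas of this section, $\cH$ runs through a sequence of
$r$-graphs whose vertex sets $V$ have size $n\to\infty$, and
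\begin{equation}\label{eq-setting}
rs\le n\le rs+O(1),\qquad \sigma_r(\cH)>rD,\qquad\text{where }D=D_{s-1}(n).
\end{equation}
Asymptotic notation refers to this sequence and is uniform over the vertices
and sets under discussion. Inequalities are asserted for large $n$. We will
often use that a set of $o(n)$ vertices meets only $o(n^j)$ of the
$j$-subsets of $V$. By~\eqref{eq-setting},
\begin{equation}\label{eq-D}
D=(p+o(1))\binom{n-1}{r-1},\qquad\text{where }
p=1-\left(1-\frac1r\right)^{r-1}>\frac12 .
\end{equation}
Note that $c_r=\lfloor r(1-p)\rfloor<r$. Let $L=\{v\in V\mid d(v)\le D\}$.
The Ore-degree condition makes every $r$-subset of $L$ an edge. The
\emph{deficiency} of $W\subseteq V$ is
\[
\df(W)=|W|-r\nu(\cH[W]),
\]
the number of vertices missed by a maximum matching of $\cH[W]$.

We first show that in a counterexample the deficiency can be made large by
deleting few vertices. This is a form of the absorbing method of R\"odl,
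Ruci\'nski and Szemer\'edi~\cite{RRS2009}. Absorbers built from common links
go back to~\cite{HPS2009}, and the treatment of $L$ adapts arguments
from~\cite{GKLY2026,WX2026}.

\begin{lemma}\label{lem-amplify}
Suppose that $n\ge rs+c_r$ and $\nu(\cH)<s$. Then, along a subsequence,
there is $W\subseteq V$ with $|V\setminus W|=o(n)$ and
$\df(W)\ge n/\log^2n$.
\end{lemma}

\begin{proof}
We have $\df(V)\ge n-r(s-1)\ge r+c_r$. An \emph{absorber} for an $r$-set $S$
is a set $Q\subseteq V\setminus S$ of size $r^2$ such that $\cH[Q]$ and
$\cH[Q\cup S]$ both have perfect matchings. Pass to a subsequence on which
either $|L|=o(n)$ or $|L|=\Omega(n)$.

\begin{claim}\label{clm-absorb}
There are a constant $\gamma>0$ and a set $W_0$ with
$|V\setminus W_0|=o(n)$ and $\df(W_0)\ge r$ such that every $r$-subset of
$W_0$ has at least $\gamma n^{r^2}$ absorbers.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{clm-absorb}.}
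Call $x$ and $y$ \emph{close} if $|\cN(x)\cap\cN(y)|\ge\beta n^{r-1}$, where
$\beta>0$ is a sufficiently small constant. By~\eqref{eq-D} we have
$2D-\binom n{r-1}=\Omega(n^{r-1})$, so $x$ and $y$ are close whenever
$d(x)+d(y)>2D$. We choose $W_0$ with the following property: for every
$S=\{y_1,\dots,y_r\}\subseteq W_0$, there are $\Omega(n^r)$ ordered edges
$(x_1,\dots,x_r)$ in which each $x_i$ is close to $y_i$.

\medskip\noindent\textbf{Case~1.} $|L|=o(n)$.

Let $M$ be a maximal matching among the edges that meet $L$. Then
$|V(M)|=o(n)$. Every edge through a vertex of $L\setminus V(M)$ meets
$V(M)$, so these vertices have degree $o(n^{r-1})$. If there were $c_r+1$ of
them, we could extend them to an $r$-set disjoint from $V(M)$. This set
would be a nonedge with degree sum at most
$(r-c_r-1+o(1))\binom{n-1}{r-1}$. That is less than $rD$, because
$r-c_r-1<rp$. Hence $|L\setminus V(M)|\le c_r$.

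Let $W_0=V\setminus(L\cup V(M))$. Adding $M$ to a maximum matching of
$\cH[W_0]$ shows that $\df(W_0)\ge\df(V)-c_r\ge r$. All vertices of $W_0$
have degree greater than $D$. So any two of them are close, and $\cH[W_0]$
has $\Omega(n^r)$ edges, as required.

\medskip\noindent\textbf{Case~2.} $|L|=\Omega(n)$.

Let $W_0=V$. Since every $r$-subset of $L$ is an edge, it is enough to show
that each vertex $y$ is close to $\Omega(n)$ vertices of $L$. Let
$L_y=\{x\in L\setminus y\mid d(x)+d(y)\le2D\}$. If $|L_y|\le|L|/2$, then the
vertices of $L\setminus(L_y\cup y)$ suffice. Otherwise, consider any
$(r-1)$-set $P\subseteq L_y$. The degree sum of $P\cup y$ is at most
$2D+(r-2)D$, so $P\in\cN(y)$. Also $P\in\cN(x)$ for every
$x\in L\setminus P$. Thus $y$ is close to every vertex of $L\setminus y$.

\medskip
In either case, fix $S\subseteq W_0$ and take one of the $\Omega(n^r)$
ordered edges above that avoid $S$. Choose sets
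$P_i\in\cN(x_i)\cap\cN(y_i)$ in turn, disjoint from each other and from
$S\cup\{x_1,\dots,x_r\}$. There are $\Omega(n^{r-1})$ choices for each
$P_i$. The edges $P_i\cup x_i$ partition a set $Q$ of size $r^2$, while the
edges $P_i\cup y_i$ and $\{x_1,\dots,x_r\}$ partition $Q\cup S$. Each $Q$
arises at most $(r^2)!$ times, so $S$ has $\Omega(n^{r^2})$ absorbers. This
proves Claim~\ref{clm-absorb}.

\medskip
Now let $W\subseteq W_0$ satisfy $|V\setminus W|\le\gamma n/4$ and
$\df(W)\ge r$. We pick disjoint absorbers $Q_1,Q_2,\ldots\subseteq W$ until
every $r$-subset of $W$ has an absorber among them. While at most
$\gamma n/4$ vertices have been picked, each $r$-subset of $W$ has at least
$\gamma n^{r^2}/2$ absorbers consisting of unpicked vertices of $W$. By
averaging, we can choose the next $Q_j$ to serve at least a $\gamma/2$
fraction of the $r$-sets not yet served. The process therefore stops after
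$O(\log n)$ steps.

Let $W'=W\setminus\bigcup_jQ_j$. Each $\cH[Q_j]$ has a perfect matching, so
$\df(W')\ge\df(W)\ge r$. Hence a maximum matching of $\cH[W']$ misses some
$r$-set $S\subseteq W'$. Extend it by a perfect matching of
$\cH[Q_j\cup S]$, where $Q_j$ is an absorber for $S$, and by perfect
matchings of the other picked sets. This shows that $\df(W')\ge\df(W)+r$.

Starting from $W_0$, repeat this step $\lceil n/\log^2n\rceil$ times. Only
$O(n/\log n)$ vertices are deleted in total, so the step is always
available, and the final set has the stated properties.
\end{proof}

Next we turn large deficiency into a large sparse set. The shift and
rescaling of the weights follow Alon, Frankl, Huang, R\"odl, Ruci\'nski and
Sudakov~\cite{AFHRRS2012}.

\begin{lemma}\label{lem-sparse}
Suppose that $W\subseteq V$ satisfies $|V\setminus W|=o(n)$ and
$\df(W)\ge n/\log^2n$. Then there is $B\subseteq V$ with
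$|B|\ge(1-1/r-o(1))n$ and $|\cH[B]|=o(n^r)$.
\end{lemma}

\begin{proof}
Let $\theta=1/\log^2n$, so that $\nu(\cH[W])\le(1-\theta)|W|/r$. Apply
Lemma~\ref{lem-cover} to $\cH[W]$ with $\delta=\theta/(2r+4)$, and call an
edge $F\subseteq W$ \emph{light} if $w(F)<1$. Then
$w(W)\le(1-\theta/2)|W|/r$, and the number of light edges is
$\ell=O(n^{r-1}\log^{4r}n)$.

Let $Z$ consist of $\lfloor\theta|W|/3\rfloor$ vertices of least weight, and
let $a$ be the largest weight in $Z$. Since $w(W)<|W\setminus Z|/r$,
\[
0\le\sum_{v\in W\setminus Z}(w(v)-a)<\left(\frac1r-a\right)|W\setminus Z|.
\]
Thus $a<1/r$, and the function
\[
f(v)=\frac{\max\{w(v)-a,0\}}{1/r-a}
\]
has average at most $1$ on $W$. It vanishes on $Z$, and $f(F)\ge r$ for
every edge $F\subseteq W$ that is not light.

Every $r$-subset of $Z\cap L$ is a light edge, so
$\binom{|Z\cap L|}r\le\ell$ and $|Z\cap L|=o(|Z|)$. Hence some
$z\in Z\setminus L$ lies in at most $r\ell/|Z\setminus L|=o(n^{r-1})$ light
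edges. As $d(z)>D$ and $f(z)=0$, at least $D-o(n^{r-1})$ of the
$(r-1)$-sets $P\subseteq W$ satisfy $f(P)\ge r$.

Choose $v_1,\dots,v_{r-1}\in W$ uniformly and independently, and let
$T=\sum_if(v_i)$. By~\eqref{eq-D}, we have
$\Pp(T<r)\le(1-1/r)^{r-1}+o(1)$. Lemma~\ref{lem-tail} now gives both
$\Pp(T<r)\ge(1-1/r)^{r-1}$ and $\Pp(1\le T<r)=o(1)$. For
$B=\{v\in W\mid f(v)<1\}$, it follows that
\[
\left(\frac{|B|}{|W|}\right)^{r-1}\ge\Pp(T<1)
\ge\left(1-\frac1r\right)^{r-1}-o(1).
\]
Every edge inside $B$ is light, so $|\cH[B]|\le\ell=o(n^r)$.
\end{proof}

The last lemma is the extremal case. As usual (compare
\cite{LYY2021,WX2026}), we cover the atypical vertices by a small matching
and finish in an almost complete $r$-partite $r$-graph. The last step is a
weak form of a theorem of Daykin and H\"aggkvist~\cite{DH1981}, and we
include the standard switching proof.

\begin{lemma}\label{lem-extremal}
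Suppose that $B\subseteq V$ satisfies $|B|\ge(1-1/r-o(1))n$ and
$|\cH[B]|=o(n^r)$. Then $\nu(\cH)\ge s$.
\end{lemma}

\begin{proof}
Shrink $B$ so that $|B|=(1-1/r+o(1))n$. Let $A=V\setminus B$ and
$\varepsilon=(2r)^{-r}$. For $v\in V$, let $d_B(v)$ count the members of
$\cN(v)$ inside $B$, and let $m_A(v)$ count the $(r-1)$-sets that meet $A$
and are not in $\cN(v)$. Since $D+o(n^{r-1})$ of the $(r-1)$-sets meet $A$,
\begin{equation}\label{eq-degree}
d(v)=D+d_B(v)-m_A(v)+o(n^{r-1}).
\end{equation}
We have $\sum_{v\in B}d_B(v)=o(n^r)$. By Markov's inequality, there is
$B_0\subseteq B$ with $|B\setminus B_0|=o(n)$ on which
$d_B(v)=o(n^{r-1})$, and hence $d(v)\le D+o(n^{r-1})$. Let
\[
Y=\{v\in V\mid d_B(v)\le\varepsilon n^{r-1}\}\supseteq B_0 .
\]
As $\binom{|B_0|-1}{r-1}\ge(n/(2r))^{r-1}=2r\varepsilon n^{r-1}$, each
$v\in Y$ forms a nonedge with some $r-1$ other vertices of $B_0$. The
Ore-degree condition gives $d(v)\ge D-o(n^{r-1})$, so
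by~\eqref{eq-degree},
\begin{equation}\label{eq-missing}
m_A(v)\le d_B(v)+o(n^{r-1})\le2\varepsilon n^{r-1}\qquad\text{for }v\in Y.
\end{equation}
Summing the first inequality over $B_0$ shows that only $o(n^r)$ nonedges
meet both $A$ and $B$. So there is $A_0\subseteq A$ with
$|A\setminus A_0|=o(n)$, each of whose vertices lies in $o(n^{r-1})$
nonedges that meet $B$. In particular $A_0\cap Y=\emptyset$, and $Y$ differs
from $B$ in $o(n)$ vertices. Let
\[
X=V\setminus(A_0\cup Y)\qquad\text{and}\qquad t=\max\{0,\,s-|A_0|-|X|\}.
\]
Both $|X|$ and $t$ are $o(n)$.

\begin{claim}\label{clm-small}
$\nu(\cH[Y])\ge t$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{clm-small}.}
Suppose not. Then $t\ge1$ and $|Y|=n-s+t$. Fix a maximum matching of
$\cH[Y]$. It covers at most $r(t-1)$ vertices and meets every edge of
$\cH[Y]$. All degrees in $\cH[Y]$ are at most $2\varepsilon n^{r-1}$, so
$|\cH[Y]|\le2r\varepsilon(t-1)n^{r-1}$.

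On the other hand, the uncovered part of $Y$ contains at least $n/(2r)$
disjoint $r$-sets, all of them nonedges. Passing from $\cH$ to $\cH[Y]$
lowers a degree by at most $\binom{n-1}{r-1}-\binom{|Y|-1}{r-1}$. So the
degree sum of each of these nonedges in $\cH[Y]$ is strictly greater than
\[
r\left[\binom{n-s+t-1}{r-1}-\binom{n-s}{r-1}\right]
\ge r(t-1)\binom{n-s}{r-2}\ge r(t-1)\left(\frac n{2r}\right)^{r-2}.
\]
Adding these sums and dividing by $r$ gives
$|\cH[Y]|>(t-1)(n/(2r))^{r-1}=2r\varepsilon(t-1)n^{r-1}$. This contradiction
proves Claim~\ref{clm-small}.

\medskip
Take $t$ disjoint edges in $Y$. Each $x\in X$ has
$d_B(x)>\varepsilon n^{r-1}$, so we can greedily add, for each $x\in X$, an
edge consisting of $x$ and $r-1$ unused vertices of $Y$. The resulting
matching $M$ has $t+|X|=o(n)$ edges, covers $X$ and avoids $A_0$. Let
$m=s-|M|$. Then $m\le|A_0|$, $m=(1/r+o(1))n$ and $n-r|M|\ge rm$. We can
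therefore choose disjoint sets $V_1,\dots,V_r\subseteq V\setminus V(M)$ of
size $m$ with $V_1\subseteq A_0$.

A \emph{transversal} is a set with one vertex in each $V_i$. Every
$v\in V_1\cup\dots\cup V_r$ lies in at most $2\varepsilon n^{r-1}$
transversal nonedges. For $v\in Y$ this follows from~\eqref{eq-missing}.
Otherwise $v\in A_0$, and only $o(n^{r-1})$ nonedges through $v$ meet $B$.
Since $r\ge3$, a transversal through $v$ that avoids $B$ has a vertex other
than $v$ in $A\setminus V_1$. As $|A\setminus V_1|=o(n)$, there are only
$o(n^{r-1})$ such transversals.

Partition $V_1\cup\dots\cup V_r$ into $m$ transversals, with as many edges
among them as possible. Suppose that one of them, $F_0$, is a nonedge.
Choose distinct other members $F_1,\dots,F_{r-1}$ uniformly at random. For
$0\le j<r$, let $F'_j$ be the transversal whose vertex in $V_i$ comes from
$F_{i+j}$, with indices modulo $r$. These $r$ sets partition
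$F_0\cup\dots\cup F_{r-1}$. Each $F_j'$ is uniformly distributed over
$(m-1)\cdots(m-r+1)$ transversals through one fixed vertex of $F_0$. So it
is a nonedge with probability at most $2\varepsilon r^{r-1}+o(1)<1/r$. For
some choice, all the $F'_j$ are edges, contrary to the choice of the
partition. Thus the partition consists of $m$ edges, and together with $M$
it is a matching of size $s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-main}}]
If the theorem fails, there are counterexamples with $n\to\infty$. As
in~\cite{GKLY2026,WX2026}, we first make $n-rs$ bounded. Add a new vertex,
make every $r$-set through it an edge, and replace $(n,s)$ by $(n+1,s+1)$.
The nonedges do not change, and each old degree increases by
$\binom{n-1}{r-2}=D_s(n+1)-D_{s-1}(n)$. The matching number increases by at
most one, and $n-rs$ decreases by $r-1$. Repeating this operation, we obtain
counterexamples with $n\to\infty$ and $c_r\le n-rs\le c_r+r-2$.

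These satisfy~\eqref{eq-setting} and $\nu(\cH)<s$. Along a subsequence,
Lemma~\ref{lem-amplify} gives a set $W$ to which Lemma~\ref{lem-sparse}
applies. Lemma~\ref{lem-extremal} then gives $\nu(\cH)\ge s$ for large $n$,
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

The bound $n\ge rs+c_r$ was used only in Case~1 of Lemma~\ref{lem-amplify},
to pay for the vertices of $L$ that could not be covered. It cannot be
lowered for large $s$: Wei and Xu~\cite{WX2026} check that a clique on
$rs-1$ vertices with $c_r$ isolated vertices is a counterexample. When $L$
is empty there is nothing to pay for, and the same proof gives the minimum
degree theorem. For $n=rs$, this is the vertex-degree case of the main
result of~\cite{HLWY2026}.

\begin{corollary}\label{cor-degree}
Let $n$ be sufficiently large in terms of $r$, and let $1\le s\le n/r$. If
every vertex of an $n$-vertex $r$-graph $\cH$ has degree greater than
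$D_{s-1}(n)$, then $\nu(\cH)\ge s$.
\end{corollary}

\begin{proof}
Suppose that there are counterexamples with $n\to\infty$. Adding a vertex as
above preserves the hypothesis, since the new vertex has degree
$\binom n{r-1}>D_s(n+1)$. So we may assume that $0\le n-rs\le r-2$. Then
\eqref{eq-setting} holds, $L=\emptyset$ and $\df(V)\ge r$. The proof of
Lemma~\ref{lem-amplify} applies with $W_0=V$ in Case~1, and
Lemmas~\ref{lem-sparse} and~\ref{lem-extremal} give a contradiction.
\end{proof}

We have not reproved the sharp threshold of~\cite{GKLY2026} in the range
$rs\le n<rs+c_r$, or the explicit bounds of~\cite{WX2026} for $r=3$ and for
$s=2$. Our argument also needs $n$ to be large, so it leaves the following
question of Wei and Xu open.

\begin{question}[\cite{WX2026}]
Does the conclusion of Theorem~\ref{thm-main} hold for every $s\ge1$?
\end{question}

\section*{AI Declaration}
This paper was written by an AI system.

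\end{document}
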